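\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theonono}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Rcr}{\Rep_{cr}}
\newcommand{\Xcr}{\mathcal{X}_{cr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}[1]{\overline{G\cdot #1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The Hausdorff quotient of a space of representations]
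{The Hausdorff quotient of a space of representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 14L30, 22E46}
\keywords{Complete reducibility, reductive groups over local fields,
Cartan decomposition, semisimplification}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group and $G$ a reductive group over
a local field of any characteristic. We give a short proof of Parreau's
theorem that the completely reducible classes form the maximal Hausdorff
quotient of $\Hom(\Gamma,G)$ under conjugation. Separation of the classes
and continuity of semisimplification both follow from one computation with
matrix entries.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a group $\Gamma$ with a finite generating set $S$, a local field $\KK$,
and the group $G$ of rational points of a connected reductive $\KK$-group
$\Gb$ (over $\RR$, open subgroups are also allowed). This note concerns the
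orbits of $G$ acting by conjugation on $\Rep=\Hom(\Gamma,G)$.

These orbits cannot all be separated by invariant open sets. In
$\mathrm{SL}_2(\KK)$, for instance, the conjugates of any unipotent element
accumulate at the identity. The remedy is to keep only the representations
that are \emph{completely reducible} (cr) in the sense of Serre
\cite{Serre}. In terms of the symmetric space or building $X$ of $G$, this
means that each fixed point in $\partial_\infty X$ has an opposite fixed
point. They form an invariant subspace $\Rcr$ of $\Rep$, and we prove the
following theorem of Parreau \cite{Parreau}.

\begin{theonono}
\begin{enumerate}
\item The closure of each $G$-orbit in $\Rep$ contains exactly one
completely reducible orbit.
\item The resulting map $\pi:\Rep\to\Xcr=\Rcr/G$ is continuous, and makes
$\Xcr$ the maximal Hausdorff quotient of $\Rep$ under $G$.
\end{enumerate}
\end{theonono}

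In characteristic zero, the theorem can be deduced from work of Luna
\cite{Luna}, Richardson \cite{Richardson}, Richardson and Slodowy
\cite{RS}, and Bremigan \cite{Bremigan}. Parreau's proof covers all local
fields. It separates orbits by decomposing sequences in the big cells of
standard parabolic subgroups, with a contraction property for unipotent
radicals and a maximality argument on facets at infinity. It finds cr orbits
through Serre's theorem comparing complete reducibility in $\Gb$ and in a
Levi subgroup. Continuity of $\pi$ then takes a further argument, on
sequences of fixed points at infinity.

The proof below replaces these steps by two short arguments. For existence
(Section~\ref{s:cr}), we take a point of the orbit closure centralized by a
split torus of largest dimension, and apply Borel's fixed point theorem. For
the rest (Section~\ref{s:sep}), the Cartan decomposition reduces a sequence
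of conjugations to a sequence $\mu_i(\varpi)$, where the $\mu_i$ are
cocharacters of one split torus and $\varpi$ is a fixed scalar. Along a
subsequence every weight is constant or strictly monotone. The single
cocharacter $\mu_2-\mu_1$ then degenerates the two representations to be
compared to the same orbit. This degeneration only erases matrix entries, so
it comes with a norm bound, and the bound gives the continuity of $\pi$.

Several ingredients have earlier sources. Reduction to a torus by the Cartan
decomposition goes back to Richardson's proof of the Hilbert--Mumford
criterion, given in \cite{Birkes}; it is also used in \cite{Parreau} and
\cite{BL}. The common degeneration in Theorem~\ref{t:sep} is, apart from the
bound, \cite[Th.~19]{Parreau}. Shram \cite[Th.~C]{Shram} recently proved its
analogue for semistable points of projective varieties over non-archimedean
fields, by comparing weight components as we do. Proposition~\ref{p:exist}
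is known \cite[Prop.~3.3]{Serre}. Maximal tori of stabilizers are used for
such purposes in \cite{Richardson} and \cite{BHMR}, and openness of the big
cell in \cite[Th.~3.3]{BMRT}. What we add is the choice of $\mu_2-\mu_1$,
which avoids any convexity argument, the use of the bound, and the direct
proof of Proposition~\ref{p:exist}. We rely only on the textbook facts
listed in Section~\ref{s:not}.

\section{Notation and background}\label{s:not}

\subsection{The group $G$}
We have $G=\Gb(\KK)$, except that for $\KK=\RR$ the group $G$ may be any
subgroup of $\Gb(\RR)$ containing $\Gb(\RR)^0$. The space $\Rep$ carries the
topology of pointwise convergence, and $g\cdot\rho=g\rho g^{-1}$. Fix
$\varpi\in\KK$ with $0<|\varpi|<1$, positive if $\KK=\RR$. All cocharacters
are defined over $\KK$, and ``split'' means split over $\KK$.

\subsection{Parabolic subgroups and projection to a Levi factor}
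A cocharacter $\lambda$ of $\Gb$ defines a parabolic subgroup
$\Pb_\lambda=\Lb_\lambda\ltimes\Ub_\lambda$, consisting of the $g$ for which
\[
p_\lambda(g)=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}
\]
exists. Here $\Lb_\lambda=\Pb_\lambda\cap\Pb_{-\lambda}$ is the centralizer
of $\lambda$, and $p_\lambda$ is the projection onto $\Lb_\lambda$ with
kernel $\Ub_\lambda$. The group $G$ contains $\lambda(\varpi)$ and
$\Ub_\lambda(\KK)$ (for $\KK=\RR$, by connectedness). We use the following
facts; see \cite[14.21, 15.2, \S20]{Borel} and
\cite[15.1.2, 15.2.6]{Springer}.

\begin{itemize}
\item[(P1)] Every parabolic $\KK$-subgroup $\Pb$ is some $\Pb_\lambda$.
Since the maximal split tori of $\Pb$ are conjugate under $\Pb(\KK)$, we can
choose $\lambda$ to commute with any given split torus of $\Pb$.
\item[(P2)] The parabolic $\KK$-subgroups opposite to $\Pb_\lambda$ are the
$\Ub_\lambda(\KK)$-conjugates of $\Pb_{-\lambda}$.
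\item[(P3)] The conjugates of a parabolic $\KK$-subgroup $\Qb$ form the
projective variety $\Gb/\Qb$, whose $\KK$-points are the
$\Gb(\KK)$-conjugates of $\Qb$. Each is its own stabilizer. Those opposite
to a given parabolic subgroup form a Zariski open subset.
\item[(P4)] (Borel's fixed point theorem.) If a split torus acts over $\KK$
on a projective $\KK$-variety having a $\KK$-point, then it fixes a
$\KK$-point.
\end{itemize}

\subsection{The Cartan decomposition}
Let $\Ab$ be a maximal split torus of $\Gb$, with cocharacter group
$X_*(\Ab)$, and let $\Lambda=\{\mu(\varpi):\mu\in X_*(\Ab)\}$. There is a
compact set $C\subset G$ such that
\begin{equation}\label{e:cartan}
G=C\Lambda C.
\end{equation}
This is the Cartan decomposition (\cite[Ch.~IX, \S1]{Helgason},
\cite[3.3.3]{Tits}), with a compact part of the centralizer of $\Ab$
absorbed into $C$. Indeed, the group $\Lambda$ is cocompact in that
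centralizer.

\subsection{Coordinates on $\Rep$}\label{ss:coord}
Embed $\Gb$ in some $\mathrm{SL}_n$ over $\KK$, with $\Ab$ diagonal. Then
$G$ is closed in $M_n(\KK)$, so $\rho\mapsto(\rho(s))_{s\in S}$ identifies
$\Rep$ with a closed subset of $M_n(\KK)^S=\KK^N$, on which $G$ acts
linearly. Write $\rho^1,\dots,\rho^N$ for the coordinates of $\rho$, that
is, the entries of the matrices $\rho(s)$, and put
$\norm{\rho}=\max_j|\rho^j|$. Closed balls of $\Rep$ are compact.

There are characters $\chi_1,\dots,\chi_N$ of $\Ab$ such that, for
$\lambda\in X_*(\Ab)$, conjugation by $\lambda(t)$ multiplies the $j$-th
coordinate by $t^{\pair{\chi_j}{\lambda}}$. So
$\rho(\Gamma)\subset\Pb_\lambda$ if and only if $\rho^j=0$ whenever
$\pair{\chi_j}{\lambda}<0$. In that case $p_\lambda\circ\rho$ is obtained
from $\rho$ by keeping the coordinates with $\pair{\chi_j}{\lambda}=0$ and
setting the others to zero.

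\section{Completely reducible representations}\label{s:cr}

\subsection{Definition and reductions}

\begin{defi}
A representation $\rho\in\Rep$ is \emph{completely reducible} if every
parabolic $\KK$-subgroup containing $\rho(\Gamma)$ is opposite to a
parabolic $\KK$-subgroup containing $\rho(\Gamma)$. A \emph{reduction} of
$\rho$ is a representation $p_\lambda\circ\rho$, where $\lambda$ is a
cocharacter with $\rho(\Gamma)\subset\Pb_\lambda$.
\end{defi}

This agrees with the geometric definition in the introduction, by the usual
description of $\partial_\infty X$. The stabilizers of its points are the
parabolic $\KK$-subgroups (intersected with $G$), and the parabolic
$\KK$-subgroups opposite to that of $\alpha$ are those of the points
opposite to $\alpha$; see \cite[\S\S3.1--3.2]{Serre}.

For $g\in G$, the reductions of $g\cdot\rho$ are the $g$-conjugates of those
of $\rho$.

\begin{lemm}\label{l:red}
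Every reduction of $\rho$ lies in $\cl{\rho}$. If $\rho$ is cr, every
reduction of $\rho$ lies in $G\cdot\rho$.
\end{lemm}

\begin{proof}
We have $p_\lambda\circ\rho=\lim_{i\to\infty}\lambda(\varpi)^i\cdot\rho$. If
$\rho$ is cr, (P2) gives $u\in\Ub_\lambda(\KK)$ with
$\rho(\Gamma)\subset\Pb_\lambda\cap u\Pb_{-\lambda}u^{-1}
=u\Lb_\lambda u^{-1}$. Then
$u^{-1}\cdot\rho=p_\lambda\circ(u^{-1}\cdot\rho)=p_\lambda\circ\rho$.
\end{proof}

\subsection{Existence of cr orbits}

\begin{prop}\label{p:exist}
For every $\rho\in\Rep$, the closure $\cl{\rho}$ contains a cr
representation.
\end{prop}

\begin{proof}
Choose $\sigma\in\cl{\rho}$ and a split torus $\Tb$ centralizing
$\sigma(\Gamma)$, with $\dim\Tb$ maximal among all such pairs. Let $\Qb$ be
a parabolic $\KK$-subgroup containing $\sigma(\Gamma)$. We must find an
opposite one that also contains $\sigma(\Gamma)$.

Let $Y\subset\Gb/\Qb$ be the Zariski closure of the $\Tb$-orbit of $\Qb$.
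The group $\sigma(\Gamma)$ fixes this orbit pointwise, hence also $Y$. By
(P4), some $\KK$-point of $Y$ is fixed by $\Tb$. This point is a parabolic
$\KK$-subgroup containing $\sigma(\Gamma)$ and $\Tb$. By (P1) it is
$\Pb_\mu$ for some $\mu$ commuting with $\Tb$.

The reduction $p_\mu\circ\sigma$ lies in $\cl{\rho}$. It is centralized by
$\mu$, and by $p_\mu(\Tb)=\Tb$, hence by the split torus they generate. By
maximality, $\mu$ takes its values in $\Tb$. Therefore $\Lb_\mu$, and with
it $\Pb_{-\mu}$, contains both $\sigma(\Gamma)$ and $\Tb$.

The points of $\Gb/\Qb$ opposite to $\Pb_{-\mu}$ thus form a $\Tb$-stable
set, which is open by (P3). It contains the point $\Pb_\mu$ of $Y$, so it
meets the $\Tb$-orbit of $\Qb$, and so it contains $\Qb$. Hence
$\Pb_{-\mu}$ is the required subgroup.
\end{proof}

\section{Separation and the quotient space}\label{s:sep}

Following \cite{Parreau}, call $\rho,\rho'\in\Rep$ \emph{neighbours} if they
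do not lie in disjoint invariant open sets. Equivalently, there are
$\rho_i\to\rho$ in $\Rep$ and $g_i\in G$ with $g_i\cdot\rho_i\to\rho'$. We
shall use repeatedly that
\begin{equation}\label{e:open}
\text{an invariant open set which meets $\cl{\rho}$ contains $\rho$.}
\end{equation}
In particular, any two points of $\cl{\rho}$ are neighbours.

\subsection{Separation of cr orbits}

\begin{theo}\label{t:sep}
There is a constant $c$ with the following property. If $\rho$ and $\rho'$
are neighbours, there is $\sigma\in\Rep$ with
$\norm{\sigma}\le c\norm{\rho}$ which is conjugate both to a reduction of
$\rho$ and to a reduction of $\rho'$. Consequently, for neighbours $\rho$
and $\rho'$:
\begin{enumerate}
\item[(a)] the closures $\cl{\rho}$ and $\cl{\rho'}$ meet;
\item[(b)] if $\rho'$ is cr, it has a conjugate of norm at most
$c\norm{\rho}$;
\item[(c)] if both are cr, they are conjugate.
\end{enumerate}
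In particular, $\Xcr$ is Hausdorff.
\end{theo}

\begin{proof}
Let $c$ bound the operator norms of the elements of $C$ on $\KK^N$. Take
$\rho_i\to\rho$ with $g_i\cdot\rho_i\to\rho'$, and write
$g_i=k_i\,\mu_i(\varpi)\,h_i$ by \eqref{e:cartan}. After extraction,
$k_i\to k$ and $h_i\to h$ in $C$. Put $v_i=h_i\cdot\rho_i$, $v=h\cdot\rho$
and $w=k^{-1}\cdot\rho'$. Then $v_i\to v$ and $\mu_i(\varpi)\cdot v_i\to w$.
With $m_{ij}=\pair{\chi_j}{\mu_i}$, this reads
\[
v_i^j\longrightarrow v^j
\quad\text{and}\quad
\varpi^{m_{ij}}v_i^j\longrightarrow w^j
\qquad(1\le j\le N).
\]
Extract again so that each of the $N$ sequences of integers $(m_{ij})_i$ is
strictly increasing, strictly decreasing or constant. Renumber, and set
\[
\lambda=\mu_2-\mu_1 .
\]
The sign of $\pair{\chi_j}{\lambda}=m_{2j}-m_{1j}$ tells which case occurs:
\begin{itemize}
\item if $\pair{\chi_j}{\lambda}>0$, then $m_{ij}\to+\infty$, so $w^j=0$;
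\item if $\pair{\chi_j}{\lambda}<0$, then $m_{ij}\to-\infty$, so $v^j=0$;
\item if $\pair{\chi_j}{\lambda}=0$, then $m_{ij}=m_{1j}$ for all $i$, so
$w^j=\varpi^{m_{1j}}v^j$.
\end{itemize}
By \S\ref{ss:coord}, this says that $w(\Gamma)\subset\Pb_{-\lambda}$, that
$v(\Gamma)\subset\Pb_\lambda$, and that
\[
p_{-\lambda}\circ w=\mu_1(\varpi)\cdot(p_\lambda\circ v).
\]
So $\sigma=p_\lambda\circ v$ is conjugate to reductions of $\rho$ and of
$\rho'$, and $\norm{\sigma}\le\norm{v}\le c\norm{\rho}$.

Statements (a), (b) and (c) follow by Lemma~\ref{l:red}. By (c), distinct cr
orbits lie in disjoint invariant open sets, so $\Xcr$ is Hausdorff.
\end{proof}

\subsection{Semisimplification and the maximal Hausdorff quotient}
We can now prove the theorem of the introduction, in the more precise form
of \cite[Th.~23]{Parreau}.

\begin{theo}\label{t:main}
\begin{enumerate}
\item For each $\rho\in\Rep$, the closure $\cl{\rho}$ contains a unique cr
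orbit $\pi(\rho)$.
\item We have $\pi(\rho)=\pi(\rho')$ if and only if $\cl{\rho}$ meets
$\cl{\rho'}$, if and only if $\rho$ and $\rho'$ are neighbours. Let
$\Rep/\!/G$ be the quotient of $\Rep$ by this equivalence relation.
\item The map $\pi:\Rep\to\Xcr$ is continuous and induces a homeomorphism
from $\Rep/\!/G$ onto the Hausdorff space $\Xcr$. Every continuous invariant
map $f$ from $\Rep$ to a Hausdorff space is of the form $\bar f\circ\pi$,
for a unique continuous map $\bar f$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Existence is Proposition~\ref{p:exist}. Two cr points of $\cl{\rho}$ are
neighbours, hence conjugate by Theorem~\ref{t:sep}(c).

(2) If $\pi(\rho)=\pi(\rho')$, then $\rho$ and $\rho'$ are neighbours by
\eqref{e:open}. The orbit closures of neighbours meet, by
Theorem~\ref{t:sep}(a). If $\tau$ lies in both closures, so does the orbit
$\pi(\tau)$, and $\pi(\rho)=\pi(\tau)=\pi(\rho')$ by (1).

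(3) Since $\Rep$ is metrizable, continuity follows if every sequence
$\rho_i\to\rho$ has a subsequence along which $\pi(\rho_i)\to\pi(\rho)$. By
Theorem~\ref{t:sep}(b), we can choose $\sigma_i$ in the orbit $\pi(\rho_i)$
with $\norm{\sigma_i}\le c\norm{\rho_i}$. After extraction, $\sigma_i$
converges to some $\tau\in\Rep$. An invariant open set containing $\tau$
contains $\sigma_i$ for large $i$, hence $\rho_i$ by \eqref{e:open}. It
therefore meets every neighbourhood of $\rho$. So $\tau$ and $\rho$ are
neighbours, and $\pi(\tau)=\pi(\rho)$.

Let $W$ be an open neighbourhood of $\pi(\tau)$ in $\Xcr$. Its preimage in
$\Rcr$ is $O\cap\Rcr$ for some open $O\subset\Rep$, and replacing $O$ by
$G\cdot O$ makes $O$ invariant. By \eqref{e:open}, $O$ contains $\tau$,
hence $\sigma_i$ for large $i$. Thus $\pi(\rho_i)\in W$ for large $i$, and
$\pi$ is continuous.

The restriction of $\pi$ to $\Rcr$ is the quotient map onto $\Xcr$, so the
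continuous map $\pi$ is itself a quotient map. With (2), this gives the
homeomorphism. Finally, the fibres of $f$ are closed and invariant, so $f$
is constant on orbit closures, hence on the fibres of $\pi$. It therefore
factors uniquely and continuously through the quotient map $\pi$.
\end{proof}

\begin{rema}
Take $G=\Gb(\KK)$, and replace $\Rep$ by any closed invariant subset of a
finite-dimensional algebraic representation of $\Gb$ over $\KK$. Read
``reduction of $v$'' as a limit $\lim_{t\to0}\lambda(t)v$, and ``cr'' as
``conjugate to all its reductions'' (the \emph{cocharacter-closed} orbits of
\cite{BMRT}). Lemma~\ref{l:red} is then immediate, and every point has a cr
reduction by \cite[Th.~1.3]{BHMR}. The proofs of Theorems~\ref{t:sep}
and~\ref{t:main}, written in a basis of weight vectors, apply unchanged.
\end{rema}

\end{document}
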